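# Fixed-link shortest paths in Monge graphs: an $O(n\log\log n)$ algorithm and a nearly tight deterministic lower bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chi and Lian recently showed that a shortest path with exactly $k$ edges in a concave Monge graph can be found deterministically in $O(n\log n)$ time. Without the constraint on the number of edges, linear time suffices. We show that the logarithmic overhead can be reduced exponentially, but only by using randomness. We give a Las Vegas algorithm with expected time $O(n\log\log n)$, and we prove that deterministic algorithms need $\Omega(n\log n/\log\log n)$ weight queries. For $k\le n^{1/5}$ and integer weights bounded by $n^q$, where $1\le q\le\log k/\log\log k$, we show that the deterministic complexity is exactly $\Theta(qn)$. As a consequence, optimal length-limited Huffman codes for polynomially bounded integer frequencies can be built in linear time.

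## 1. Introduction

A (concave) *Monge graph* has vertices $0,\dots,n$ and an edge $i\to j$ of real weight $w(i,j)$ for every $i<j$, where
$$w(a,c)+w(b,d)\le w(a,d)+w(b,c)\qquad(a<b<c<d).$$
The *$k$-link problem* asks for a minimum-weight path from $0$ to $n$ with exactly $k$ edges. As usual, a weight query, an arithmetic operation and a comparison each take constant time. We assume $1<k<n$ and write $h=\min\{k,n-k\}$. Logarithms are binary.

**Previous results.** An unconstrained shortest path can be found in $O(n)$ time [6, 13]. For the $k$-link problem, the successive bounds were:

- $O(nk)$, by dynamic programming with the SMAWK algorithm [1];
- $O(n\log(nU))$ for integer weights bounded by $U$, by Bein, Larmore and Park [3];
- $O(n\sqrt{k\log n}+n\log n)$, by Aggarwal, Schieber and Tokuyama [2];
- $n2^{O(\sqrt{\log k\log\log n})}$ for $k=\Omega(\log n)$, by Schieber [10];
- $O(n\log(h+2))$, by Chi and Lian [4].

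We know of no faster randomized algorithm and no superlinear lower bound. In particular, it was open whether prescribing the number of edges makes the problem harder at all.

**New results.**

**Theorem 1.** *A Las Vegas algorithm solves the $k$-link problem for arbitrary real weights in $O(n\log\log(h+3))$ expected time and $O(n)$ space.*

**Theorem 2.** *Let $h\ge16$ and $1\le q\le\log h/\log\log h$. Every deterministic algorithm for the $k$-link problem makes $\Omega(q(n-k))$ weight queries on some Monge graph with integer weights of absolute value at most $n^q$. This holds whether the algorithm outputs an optimal path or only its weight.*

So no deterministic linear-time algorithm exists. For $k\le n/2$, the Chi–Lian algorithm is within a factor $O(\log\log k)$ of the best possible deterministic bound. For $k=\lfloor n/2\rfloor$, randomized algorithms take $O(n\log\log n)$ time while deterministic ones need $\Omega(n\log n/\log\log n)$.

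**Theorem 3.** *If $k\le n^{1/5}$ and the weights are integers of absolute value at most $n^q$, where $q\ge1$, then a deterministic algorithm solves the $k$-link problem in $O(qn)$ time.*

This improves the bound of [3] by a factor $\log n$. It matches Theorem 2 wherever both theorems apply.

**Corollary 4.**

1. *Given $n$ positive integer frequencies of size $n^{O(1)}$, in any order, and any feasible length limit $D$, an optimal length-limited binary prefix code can be found deterministically in $O(n)$ time.*
2. *For sorted positive real frequencies, such a code can be found in $O(n\log\log(D+3))$ expected time.*
3. *Exact weighted one-dimensional $k$-means on $n$ sorted points takes $O(n\log\log(k+3))$ expected time.*

The best previous bounds for these three problems were $O(n\log\log n)$, $O(n\log(D+1))$ and $O(n\log(h+2))$, all following from [4]. Earlier exact coding algorithms take $O(nD)$ time [8], or $O(n(H-D+1))$ time when the Huffman tree has height $H\ge D$ [9].

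Two gaps remain. We do not know whether randomized linear time is possible, and for arbitrary weights the deterministic bounds still differ by a factor $\log\log n$. Theorem 2 concerns general Monge weights, so it does not rule out deterministic linear time for a particular cost function such as $k$-means.

The method of charging each edge comes from [3]. Theorem 1 combines two lemmas of [4] with sampling in the style of Floyd and Rivest [5].

## 2. Preliminaries

For an interval $I=[u,t]$ of vertices, let $|I|=t-u$. Let $F_I(r)$ be the minimum weight of an $r$-edge path from $u$ to $t$. The *breakpoints* of $I$ are the numbers
$$\beta_I(r)=F_I(r)-F_I(r+1)\qquad(1\le r<|I|),$$
counted with multiplicity. Working *at charge $\lambda$* means adding $\lambda$ to every edge weight. We use four known facts.

**(F1)** [3, Lemmas 2.2 and 2.3]. The breakpoints are nonincreasing in $r$. Hence the edge counts of the shortest paths across $I$ at charge $\lambda$ are exactly the integers from
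$$r_I^-(\lambda)=1+\#\{r:\beta_I(r)>\lambda\}\quad\text{to}\quad r_I^+(\lambda)=1+\#\{r:\beta_I(r)\ge\lambda\}.$$

**(F2)** [6, 13] and [12, Section 3]. Given $\lambda$, in $O(|I|)$ time we can compute all distances from $u$, all counts $r^\pm_{[u,y]}(\lambda)$ for $u<y\le t$, and a shortest path across $I$ with any prescribed count in $[r_I^-(\lambda),r_I^+(\lambda)]$. Both counts $r^\pm_{[u,y]}(\lambda)$ are nondecreasing in $y$.

**(F3)** [4, Lemma 4.5]. Given an optimal $r$-edge path across $I$, an optimal path with $r+1$ or $r-1$ edges can be found in $O(|I|)$ time, provided that count is feasible.

**(F4)** [4, Lemma 4.6]. For $u<v<t$ and either sign,
$$\bigl|r^\pm_{[u,t]}(\lambda)-r^\pm_{[u,v]}(\lambda)-r^\pm_{[v,t]}(\lambda)\bigr|\le1 .$$

We omit the subscript when $I=[0,n]$. A charge $\lambda$ is a *cutoff* if $r^-(\lambda)\le k\le r^+(\lambda)$. The cutoffs form the interval $[\beta(k),\beta(k-1)]$. By (F2), finding one solves the problem.

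A *bracket* is a pair $a<b$ with $r^-(a)>k>r^+(b)$. All cutoffs lie in $(a,b)$. The *gap* of the bracket is $g=r^-(a)-r^+(b)$, which is the number of breakpoints in $(a,b)$.

To *test* a charge $\lambda$, compute $r^\pm(\lambda)$ in $O(n)$ time. If $r^-(\lambda)>k$, replace $a$ by $\max(a,\lambda)$. If $r^+(\lambda)<k$, replace $b$ by $\min(b,\lambda)$. Otherwise $\lambda$ is a cutoff and we stop. A test never increases the gap.

**Lemma 5.** *In deterministic $O(n)$ time we can find a cutoff or a bracket with gap $O(h^2)$. If $k\le\sqrt n$, the bracket satisfies $r^-(a)<4k$.*

*Proof.* Assume $n\ge9$, since smaller instances can be solved directly. Start with $a=\beta(n-1)-1$ and $b=\beta(1)+1$, both computed by (F3). The gap is $n-1$, which suffices if $h>\sqrt n$.

Otherwise cut $[0,n]$ into $h$ intervals of nearly equal length. Together they have $n-h\ge2h$ breakpoints. By (F3), we can read the sorted breakpoint list of an interval from either end at cost $O(n/h)$ per entry. Merging these lists gives the $2h$ largest or the $2h$ smallest entries in $O(n+h^2)=O(n)$ time.

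If $h=k$, test the $2h$-th largest entry $\lambda$. We have $\sum_I r_I^+(\lambda)\ge3h>\sum_I r_I^-(\lambda)$. By (F4), $r^+(\lambda)>k$ and $r^-(\lambda)<4k$. So the test finds a cutoff or leaves $r^-(a)<4k$.

If $h=n-k$, test the $2h$-th smallest entry $\lambda$. We have $\sum_I r_I^-(\lambda)\le n-2h<\sum_I r_I^+(\lambda)$. By (F4), $r^-(\lambda)<k$ and $r^+(\lambda)>n-3h$. So the test finds a cutoff or leaves a gap below $3h$. ∎

## 3. The randomized algorithm

We cut the graph into blocks that each have about $g^{1/4}$ breakpoints inside the bracket. The breakpoints of a random sample of blocks then approximate the breakpoints of the whole graph.

**Lemma 6.** *Given a bracket with gap $g$, we can choose and test at most two charges in $O(n)$ expected time so that, with probability at least $1/2$, we find a cutoff or reduce the gap to at most $250g^{3/4}$.*

*Proof.* Let $a,b$ denote the bracket before the tests. Put
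$$s=\lceil g^{1/4}\rceil,\qquad m=\lceil g/s\rceil,\qquad e=\lceil24g^{3/4}\rceil,\qquad\kappa=k-r^+(b).$$
Then $e\ge2m$, $e\ge s$ and $0<\kappa<g$.

*Blocks.* For $y\ge1$, let $g(y)=r^-_{[0,y]}(a)-r^+_{[0,y]}(b)$. This is the number of breakpoints of $[0,y]$ in $(a,b)$. All these values take $O(n)$ time to compute. Put $g(0)=0$.

Each of the two counts grows by $0$ or $1$ when $y$ grows by one. Indeed, it is nondecreasing by (F2). Also, deleting the last edge of a shortest path to $y+1$ with the fewest (or most) edges leaves such a path to a vertex at most $y$. Thus $g(y)$ moves from $0$ to $g$ in steps of at most one.

For $1\le j<m$, cut at the first $y$ with $g(y)=js$. This gives $m$ blocks. By (F4), a block $[u,t]$ has at most $g(t)-g(u)+2\le3s$ breakpoints in $(a,b)$.

For the analysis, list all block breakpoints in $(a,b)$ as $z_1\ge\dots\ge z_N$, with ties in a fixed order. Applying (F4) at the $m-1$ cuts gives $|N-g|<2m$ and
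$$r^-(z_t)<r^+(b)+t+2m,\qquad r^+(z_t)>r^+(b)+t-2m.\tag{1}$$

*Sampling.* Select each block independently with probability $1/s$. In a selected block $I$, compute a shortest path at charge $b$ with $r_I^+(b)$ edges. Then apply (F3) repeatedly to list the breakpoints of $I$ in $(a,b)$. This costs $O(s|I|)$, so the expected total cost is $O(n)$.

Let
$$p=\lfloor(\kappa-2e)/s\rfloor,\qquad p'=\lceil(\kappa+2e)/s\rceil.$$
Find the $p$-th and $p'$-th largest sampled breakpoints by linear-time selection, and test each one that exists.

*Concentration.* Let $X_t$ be $s$ times the number of sampled entries among $z_1,\dots,z_t$. Then $\mathbb E X_t=t$. Since the blocks are sampled independently,
$$\operatorname{Var}X_t\le m\cdot s\cdot(3s)^2\le18gs^2\le72g^{3/2}\le e^2/8 .$$
By Chebyshev's inequality, with probability at least $1/2$ we have $|X_t-t|<e$ for all those $t\in\{\kappa-4e,\kappa-e,\kappa+e,\kappa+4e\}$ that lie in $[0,N]$. Assume that this event holds and that neither test finds a cutoff. We show that the new bracket $a',b'$ has $r^+(b')>k-5e$ and $r^-(a')<k+5e$.

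The first inequality is immediate if $\kappa\le4e$. Otherwise $p\ge1$ and $\kappa-e\le N$, and
$$X_{\kappa-4e}<\kappa-3e<sp\le\kappa-2e<X_{\kappa-e}.$$
So the $p$-th sampled entry is some $z_t$ with $\kappa-4e<t\le\kappa-e$. By (1), $r^-(z_t)<k$ and $r^+(z_t)>k-5e$. The test of $z_t$ therefore lowers $b$ as required.

If $\kappa+4e>N$, then already $r^-(a)-k=g-\kappa<5e$. Otherwise
$$X_{\kappa+e}<\kappa+2e\le sp'<\kappa+3e<X_{\kappa+4e}.$$
So the $p'$-th sampled entry is some $z_t$ with $\kappa+e<t\le\kappa+4e$. By (1), $r^+(z_t)>k$ and $r^-(z_t)<k+5e$. This test raises $a$ as required.

The new gap is less than $10e\le250g^{3/4}$. ∎

**Proof of Theorem 1.** Start with Lemma 5. Repeat Lemma 6 with fresh randomness until we find a cutoff or the gap falls below a suitable absolute constant. Above that constant, a successful round replaces $g$ by at most $g^{7/8}$, so $O(\log\log(h+3))$ successes suffice. Conditioned on the past, each round costs $O(n)$ in expectation and succeeds with probability at least $1/2$. This gives the expected time bound.

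Once the gap is constant, take a shortest path at charge $b$ with $r^+(b)$ edges and apply (F3) a constant number of times. The output is always optimal, and each round uses $O(n)$ space. ∎

## 4. The deterministic lower bound

Call $j-i$ the *length* of the edge $i\to j$. Our weights are mostly a convex function of length, so an optimal path tends to use edges of nearly equal length. The adversary confines this common length to a shrinking band.

It can also give a discount to edges that enter certain vertices, called *needles*. The discount is visible only to queries whose length lies in the current band. Planting needles in a small part of the graph changes the number of edges used there. This pushes the common length everywhere else into a sub-band that has received few queries, and the algorithm must search for needles again.

If $q<100$, it suffices to prove a bound of $n-k$. Answer every query with $0$. After fewer than $n-k$ queries, some interior vertex is neither the head of a queried edge nor on the output path. Giving weight $-1$ to all edges entering it preserves the Monge property and makes the output wrong. From now on assume $q\ge100$.

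### 4.1 Parameters and bands

Put
$$T=\lfloor q/100\rfloor,\qquad B=2^{11}T,\qquad k_0=B^{T+2}.$$
The hypotheses imply $\log h\ge200$ and $\log B\le3\log\log h$. Hence
$$\log(3B^{2T+2})\le2+12T\log\log h\le\log h .$$
In particular $k_0<k$. Let $L$ be the largest multiple of $2B^T$ for which $n_0:=\tfrac32Lk_0$ is at most $n-k$. Then $L>0$ and $n_0\ge(n-k)/2$. Finally put
$$Y=\frac{n_0}{6T}=2^9LB^{T+1},\qquad Q=\frac{n_0}{1536}=\frac{TY}{256}.$$

We fix a binary tree of integer intervals, called *bands*. Splitting a band at $x$ creates a lower child, containing its elements below $x$, and an upper child, containing the rest.

The root $[L,2L)$ is the *stage-0 band*. A stage-$t$ band $J=[\alpha,\alpha+\delta)$ has size $\delta=L/B^t$ and *centre* $z(J)=\alpha+\delta/2$. If $t<T$, we make three splits:

1. Split $J$ at $z(J)$.
2. Split the upper child at $z(J)+2\delta/B$. Its lower child is $Z(J)=[z(J),\,z(J)+2\delta/B)$.
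3. Split $Z(J)$ into two halves. These are stage-$(t+1)$ bands.

Split all other bands arbitrarily until only singletons remain. Stage-$t$ bands have depth $3t$.

A band $J$ *fills* a positive integer $X$ *with $r$ edges* if $r\min J\le X\le r\max J$. Equivalently, $X$ is a sum of $r$ elements of $J$. We say that $J$ fills $X$ if this holds for some $r$.

Suppose the root fills $X$, and let $z\in[L,2L)$. We define a count $\rho(X,z)$. If $\{z\}$ fills $X$, put $\rho(X,z)=X/z$. Otherwise let $J^-$ be the first band on the path from the root to $\{z\}$ that does not fill $X$. Among the counts with which the parent of $J^-$ fills $X$, let $\rho(X,z)$ be the largest if $J^-$ is a lower child, and the smallest if it is an upper child.

**Lemma 7.**

- (a) $|\rho(X,z)-X/z|<1$.
- (b) *If a band containing $z$ fills $X$, then it fills $X$ with $\rho(X,z)$ edges.*
- (c) *If $z$ and $z'$ lie in a band of size $\delta$, then $|\rho(X,z)-\rho(X,z')|\le X\delta/L^2$.*

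*Proof.* If $\{z\}$ fills $X$, then (a) and (b) are clear. Otherwise $\rho(X,z)$ is $\lfloor X/\min J^-\rfloor$ or $\lceil X/\max J^-\rceil$. No integer lies in $[X/\max J^-,X/\min J^-]$, so $\rho(X,z)$ is $\lfloor X/z\rfloor$ or $\lceil X/z\rceil$. This proves (a). A band that contains $z$ and fills $X$ contains the parent of $J^-$, which proves (b).

For (c), call the band $J$. If $J$ does not fill $X$, the two counts are equal by definition. Otherwise both lie in $[X/\max J,X/\min J]$, an interval of length at most $X\delta/L^2$. ∎

### 4.2 The graphs

Let $E_0=\{L,2L\}$. For $1\le u\le3T$, let $E_u$ be the set of points at which bands of depth $u-1$ are split. Define the convex functions
$$H_u(\ell)=\sum_{x\in E_u}\bigl[(\ell-x)^++(\ell-x+1)^+\bigr].$$

A *configuration* consists of a path $J^0\supset\dots\supset J^d$ from the root of the band tree, with $d\le3T$, and possibly empty sets $N_0,\dots,N_d\subseteq\{1,\dots,n_0-1\}$ of needles. Put $A_u(i,j)=1$ if $u\le d$, $j\in N_u$ and $j-i\in J^u$. Put $A_u(i,j)=0$ otherwise. With $M=3n^2$, define
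$$w(i,j)=\sum_{u=0}^{3T}M^{2(3T-u)}\bigl(M\,H_u(j-i)-A_u(i,j)\bigr)\qquad(0\le i<j\le n).\tag{2}$$

**Lemma 8.** *The weights (2) are Monge.*

*Proof.* For $\ell=j-i\ge2$, write
$$\square f=f(i,j+1)+f(i+1,j)-f(i,j)-f(i+1,j+1).$$
Every Monge inequality is a sum of inequalities $\square w\ge0$, so it suffices to prove these.

The term $\square H_v$ is the second difference of $H_v$ at $\ell$. It is nonnegative, and it is at least $1$ if $\ell$ or $\ell+1$ lies in $E_v$.

Let $\nu$ and $\chi$ be the indicator functions of $N_u$ and $J^u$. Then
$$\square(-A_u)=\nu(j+1)\bigl(\chi(\ell)-\chi(\ell+1)\bigr)+\nu(j)\bigl(\chi(\ell)-\chi(\ell-1)\bigr).$$
This is at least $-1$. It can be negative only if $\ell+1=\min J^u$ or $\ell=\max J^u+1$. Both $\min J^u$ and $\max J^u+1$ lie in $E_0\cup\dots\cup E_u$.

Take the least $u$ with a negative term, if there is one. Then $\square H_v\ge1$ for some $v\le u$. The coefficient of $H_v$ in (2) exceeds the sum of the coefficients of $-A_u,\dots,-A_{3T}$. Hence $\square w\ge0$. ∎

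The *score* of a path is the vector of the sums of $H_0,-A_0,H_1,-A_1,\dots$ over its edges. The $H$-coordinates are integers in $[0,2n^2]$, and the other coordinates are integers in $[-n,0]$. Since $M>2n^2$, comparing path weights is the same as comparing scores lexicographically. In particular, the weight of a path determines its score, even across different configurations.

The *optimum* of a configuration is the minimum weight of a $k_0$-edge path from $0$ to $n_0$.

To obtain an instance with the required $n$ and $k$, add to each edge entering $v$ the amount $-M^{6T+3}$ if $n_0\le v<n_0+k-k_0$, and $+M^{6T+3}$ if $n_0+k-k_0\le v<n$. This preserves the Monge property and dominates (2). An optimal $k$-edge path must visit every vertex of the first kind and none of the second. It therefore consists of an optimal $k_0$-edge path to $n_0$, followed by a fixed suffix of fixed weight. All weights are integers of absolute value at most $2M^{6T+3}\le n^q$.

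### 4.3 Needles change the optimum

The needles in $N_0\cup\dots\cup N_u$ cut $[0,n_0]$ into *pieces of depth $u$*. The only piece of depth $-1$ is $[0,n_0]$. A band fills a piece if it fills its length.

A configuration is *proper* if each nonempty $N_u$ lies in the interior of a single piece of depth $u-1$, and $J^u$ fills all the parts into which $N_u$ cuts that piece.

**Lemma 9.** *Consider a proper configuration with $N_d\ne\emptyset$, and let $z\in J^d$. Suppose that the pieces of depth $d$ can be assigned counts with sum $k_0$ such that:*

- *each piece that $J^d$ fills gets a count with which $J^d$ fills it;*
- *each other piece, of length $X$, gets the count $\rho(X,z)$.*

*Then replacing $N_d$ by the empty set changes the optimum.*

*Proof.* Obtain $\hat H_u$ from $H_u$ by replacing the summand of each $x\le\min J^u$ with $(x-\ell)^++(x-1-\ell)^+$. The difference $\hat H_u-H_u$ is affine in $\ell$. It therefore has the same sum on every $k_0$-edge path from $0$ to $n_0$.

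Among *all* paths from $0$ to $n_0$, with any number of edges, minimize the sums of $\hat H_0,-A_0,\dots,\hat H_d,-A_d$ in this order. We claim that after the step for $-A_u$, the remaining paths are exactly the concatenations of independent choices, one for each piece of depth $u$, as follows:

- If $J^u$ fills the piece, the choices are all paths across it with lengths in $J^u$.
- Otherwise there is at least one choice, and every choice has $\rho(X,z)$ edges, where $X$ is the length of the piece.

We check that each step produces or preserves this form.

*The step for $\hat H_0$.* This function is nonnegative and vanishes exactly on $J^0$. Since $J^0$ fills $n_0$, the paths with all lengths in $J^0$ remain.

*The step for $\hat H_u$, $u\ge1$.* The minimization separates over the pieces. A piece that $J^{u-1}$ does not fill keeps a nonempty subset of its choices, with the same count.

Now consider a piece of length $X$ that $J^{u-1}$ fills. On $J^{u-1}$, all summands of $\hat H_u$ vanish except that of the split point $x$ of $J^{u-1}$. That summand vanishes exactly on $J^u$. So if $J^u$ fills $X$, the paths with lengths in $J^u$ remain.

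Suppose that $J^u$ does not fill $X$ and is the lower child. By convexity, the best choice with $r$ edges has nearly equal lengths, and its cost is
$$(X-rx)^++(X-r(x-1))^+.$$
Every available $r$ satisfies $X>r(x-1)$, since otherwise $J^u$ would fill $X$. The cost is thus strictly decreasing in $r$. Only the largest available count remains, and it is $\rho(X,z)$.

If $J^u$ is the upper child, the cost is $(rx-X)^++(r(x-1)-X)^+$ with $rx>X$. This is strictly increasing in $r$, so the smallest count remains, which is again $\rho(X,z)$.

*The step for $-A_u$.* If $N_u\neq\emptyset$, it lies inside a piece that $J^u$ fills. All remaining edges in that piece have lengths in $J^u$, so $A_u$ counts the visited vertices of $N_u$. By properness they can all be visited. Exactly the paths that visit them all remain. This proves the claim.

By the hypothesis on counts, some final minimizer has $k_0$ edges. Hence every optimal $k_0$-edge path is a final minimizer, and its $A_d$-sum is $|N_d|>0$. When $N_d$ is empty, every path has $A_d$-sum zero. Weights determine scores, so the two optima differ. ∎

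### 4.4 The adversary

Divide $[0,n_0)$ into $2T$ *zones* of $3Y$ consecutive vertices. For a proper configuration, let $C(z)$ be the sum of $\rho(X,z)$ over the lengths $X$ of its deepest pieces. At the start of stage $t$, the adversary maintains four invariants.

1. The configuration is proper, its band path ends at a stage-$t$ band $J$, and $N_{3t}=\emptyset$.
2. All needles lie in the middle thirds of at most $t$ zones.
3. $|C(z(J))-k_0|\le2$.
4. At most $Q$ past queries have their length in $J$.

These hold at $t=0$ with no needles, because $n_0=k_0\,z(J)$.

**Lemma 10.** *Suppose the invariants hold for some $t<T$, and at most $Q$ further queries are answered using the current graph. Then the adversary can choose $N_{3t}$ so that no past answer changes, the optimum changes, and the invariants hold for $t+1$.*

*Proof.* Let $\delta$ be the size of $J$, and put $\Gamma=Y\delta/L^2=2^9B^{T+1-t}\ge512$.

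*Choosing the next band.* At most $2Q$ queries have their length in $J$. So one half $J'$ of $Z(J)$ contains the lengths of at most $Q$ queries. Let $z'=z(J')$, and let $c_0=C(z')$ for the current needles. Both $z(J)$ and $z'$ lie in $Z(J)$, so Lemma 7(c) gives
$$|c_0-k_0|\le2+\frac{n_0\cdot2\delta}{BL^2}=2+\frac{3\Gamma}{512}.\tag{3}$$

The point $z'$ is at distance at least $\delta/4$ from both $\min J$ and $\max J$. For $X\ge Y$, the number $X/z'$ is therefore at distance at least $\Gamma/16$ from both $X/\min J$ and $X/\max J$. Hence
$$J\text{ fills each }X\ge Y\text{ with any count within }3\text{ of }X/z'.\tag{4}$$

*Choosing candidate needles.* Call a vertex *spoiled* if it is the head of a queried edge whose length is in $J$. At least $T$ zones have no needles. One of them contains at most $2Q/T=Y/128$ spoiled vertices. Fix that zone.

Put $s=\min J$ if $c_0\le k_0$, and $s=\max J$ otherwise. In the middle third of the zone, some residue class modulo $s$ has at most $Y/(128s)$ spoiled members. Let $x_1<\dots<x_p$ be its unspoiled members.

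The number of differences $x_{i+1}-x_i$ that equal $s$ is at least
$$\frac Ys-2-\frac{2Y}{128s}\ge\frac Y{4L}.$$
A difference $rs$ with $r\ge2$ skips $r-1\ge r/2$ spoiled members. So the other differences sum to at most $Y/64$.

For each $i\ge1$, setting $N_{3t}=\{x_1,\dots,x_i\}$ gives a proper configuration. The new inner pieces have lengths divisible by $s\in J$. The two new outer pieces have length at least $Y$, so (4) applies to them. Let $c_i$ be the resulting value of $C(z')$.

Adding one needle splits one piece into two. By Lemma 7(a) and integrality,
$$|c_{i+1}-c_i|\le2\qquad(0\le i<p).\tag{5}$$

*Planting all candidates reaches the target.* Define the *excess* of a piece of length $X$ as $\rho(X,z')-X/z'$. Then $c_p-c_0$ is the total excess of the new pieces minus the excess of the piece they replace.

Suppose $s=\min J$. A piece of length $s<2L$ has count $1$ by Lemma 7(b), so its excess is $1-s/z'\ge\delta/(8L)$. These pieces contribute at least $\Gamma/32$ in total.

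By Lemma 7(b), any other inner piece has excess at most $X\delta/L^2$ in absolute value. These pieces contribute at most $\Gamma/64$ in absolute value. The two outer pieces and the replaced piece each contribute less than $1$ in absolute value. Therefore
$$c_p-c_0\ge\frac\Gamma{64}-3\ge2+\frac{3\Gamma}{512}.$$
By (3), $c_0\le k_0\le c_p$.

If $s=\max J$, a piece of length $s$ has excess at most $-\delta/(8L)$, and the same calculation gives $c_p\le k_0<c_0$.

*Planting.* In either case, (5) gives an $i\ge1$ with $|c_i-k_0|\le2$. Set $N_{3t}=\{x_1,\dots,x_i\}$. Only edges with an unspoiled head and a length in $J$ change weight. So all past answers remain correct.

Give each piece the count $\rho(X,z')$. By Lemma 7(b), these counts have the form required in Lemma 9. By Lemma 7(a) and (4), we can change the count of one outer piece by at most $2$ to make the total exactly $k_0$. Lemma 9 now shows that the optimum has changed.

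Finally, extend the band path to $J'$ with empty needle sets. This does not change the graph, and all four invariants hold for $t+1$. ∎

**Proof of Theorem 2.** The adversary answers $Q$ queries per stage and then applies Lemma 10. If an algorithm for the optimal weight stops during a stage $t<T$, Lemma 10 gives two graphs that agree with all its answers and have different optimal weights. The algorithm therefore needs at least $TQ=\Omega(q(n-k))$ queries.

An algorithm that outputs an optimal path can find the optimum with $k_0\le Q/4$ further queries. So the same asymptotic bound applies to it. ∎

## 5. A matching algorithm for integer weights

Binary search on the charge gains one bit per linear-time pass. We gain $\Omega(\log n)$ bits per pass by building a small Monge graph that approximates the distance at every charge in the bracket.

**Lemma 11.** *Suppose $k\le n^{1/5}$ and the weights are integers. Given an integer bracket $a<b$ with $r^-(a)\le4k$, in deterministic $O(n)$ time we can find a cutoff or an integer bracket inside it of length at most $8n^{-1/20}(b-a)$.*

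*Proof.* Put $K=4k$, $R=\lceil n^{1/4}\rceil$ and $\tau=(b-a)/R$. Let $d_\lambda(v)$ be the distance from $0$ to $v$ at charge $\lambda$. For $\lambda\in[a,b]$, define
$$\varphi_\lambda(v)=d_\lambda(v)-d_a(v)=\int_a^\lambda r^-_{[0,v]}(x)\,dx,$$
where $r^-_{[0,0]}=0$. The integrand is nondecreasing in $v$ by (F2), and it is at most $K$. Thus, for $u\le v$,
$$0\le\varphi_\lambda(v)-\varphi_\lambda(u)\le\varphi_b(v)-\varphi_b(u),\qquad\varphi_\lambda(n)\le K(\lambda-a).\tag{6}$$

*Cells.* Compute $d_a$ and $d_b$. Scan the vertices $0,\dots,n-1$. Start a new cell whenever $\varphi_b$ exceeds its value at the first vertex of the current cell by more than $\tau$. Put $n$ in a cell of its own.

Call the cells $C_0,\dots,C_m$ and their first vertices $c_0=0,\dots,c_m=n$. By (6), $m\le KR+1=O(n^{9/20})$, and
$$\varphi_\lambda(c_s)\le\varphi_\lambda(i)\le\varphi_\lambda(c_s)+\tau\qquad(i\in C_s,\ \lambda\in[a,b]).\tag{7}$$

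*The small graph.* The reduced weights $\hat w(i,j)=d_a(i)+w(i,j)+a-d_a(j)$ are nonnegative and Monge. For $0\le s<t\le m$, put
$$W(s,t)=\min_{i\in C_s}\hat w(i,c_t).$$
SMAWK [1] finds all column minima of an $x\times y$ Monge matrix in $O(x+y)$ time. One call for each $s$ computes all of $W$ in $O(n+m^2)=O(n)$ time.

The weights $W$ are Monge. To see this, let $s<s'<t<t'$, let $i$ attain $W(s,t')$, and let $i'$ attain $W(s',t)$. Then
$$W(s,t)+W(s',t')\le\hat w(i,c_t)+\hat w(i',c_{t'})\le\hat w(i,c_{t'})+\hat w(i',c_t)=W(s,t')+W(s',t).$$

*Approximation.* Let $\mu=\lambda-a$, and let $\tilde d(\mu)$ be the distance from $0$ to $m$ under $W$ at charge $\mu$. We claim that
$$\tilde d(\mu)\le\varphi_\lambda(n)\le\tilde d(\mu)+K\tau\qquad(\lambda\in[a,b]).\tag{8}$$
The shortest-path recurrence reads
$$\varphi_\lambda(c_t)=\min_{s<t}\ \min_{i\in C_s}\bigl(\varphi_\lambda(i)+\hat w(i,c_t)+\mu\bigr).$$
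The left inequality in (7) and induction on $t$ give the lower bound in (8).

The right inequality in (7) gives $\varphi_\lambda(n)\le\tilde d(\mu)+r\tau$, where $r$ is the number of edges of a shortest path in the small graph. If $\mu>0$, then $r\mu\le\tilde d(\mu)\le\varphi_\lambda(n)\le K\mu$, so $r\le K$. If $\mu=0$, then $\varphi_\lambda(n)=0\le\tilde d(0)$. This proves (8).

*Narrowing the bracket.* We find an integer $\tilde\mu$ that maximizes the concave function $\tilde d(\mu)-k\mu$ on $[0,b-a]$. If $k>m$, take $\tilde\mu=0$. Otherwise compute the $(k-1)$-st breakpoint of the small graph and take the nearest point of $[0,b-a]$. By (F3), this costs $O(km)=O(n)$. Put $\tilde\lambda=a+\tilde\mu$.

The function $d_\lambda(n)-k\lambda$ is concave with integer slopes, and its maximizers are exactly the cutoffs. By (8), its value at $\tilde\lambda$ is within $K\tau$ of its maximum. Outside the cutoff interval its slope has absolute value at least $1$. That interval has integer endpoints, so it lies within distance $\eta=\lfloor K\tau\rfloor$ of $\tilde\lambda$.

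Test $\tilde\lambda-\eta$ and $\tilde\lambda+\eta$. If neither is a cutoff, the cutoff interval lies strictly between them. The new bracket then has length at most $2\eta\le8n^{-1/20}(b-a)$. ∎

**Proof of Theorem 3.** We may assume that $n$ exceeds a sufficiently large constant. Lemma 5 gives a cutoff or an integer bracket with $r^-(a)<4k$ and $b-a=O(n^{q+1})$. Each application of Lemma 11 divides the length by $n^{\Omega(1)}$. An integer bracket has length at least $1$, so a cutoff is found after $O(q)$ applications. All numbers used have $O(q\log n)$ bits. ∎

## 6. Applications

We use two reductions, in the forms proved in [4, Corollaries 6.1 and 6.3]. Each takes $O(n)$ time, including recovery of the solution, and provides constant-time weight queries.

- Weighted $k$-means on $n$ sorted points reduces to the $k$-link problem on $n+1$ vertices.
- Length-limited coding with $n$ sorted frequencies and limit $D\le n-1$ reduces to the $D$-link problem on $n+D-1$ vertices. This uses the dynamic program of [7]. For integer frequencies with sum $S$, the weights are integers of size $O(nDS)$.

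**Proof of Corollary 4.** Parts 2 and 3 follow from these reductions and Theorem 1, after capping $D$ at $n-1$.

For part 1, radix-sort the frequencies and build an unrestricted Huffman tree, both in $O(n)$ time [11]. In an optimal tree, the sibling of a node's parent weighs at least as much as the node, since otherwise exchanging them would lower the cost. Weights therefore at least double every two levels toward the root, and the height is $O(\log S)=O(\log n)$.

If this height is at most $D$, return the Huffman tree. Otherwise $D=O(\log n)$, and the reduction has integer weights of size $n^{O(1)}$. For all sufficiently large $n$, Theorem 3 applies with $q=O(1)$ and gives $O(n)$ time. ∎
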